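\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}

\title{Generalized multicomponent AKNS hierarchies\\ and the classical Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The nonlinear perturbations of the multicomponent AKNS spectral problem that generate a local soliton hierarchy are classified for every Hermitian symmetric pair $(\g,\kk)$. A perturbation is a formal series in the potential, starting in degree two, and may contain the spectral parameter and derivatives of any order. Up to local equivalence, the admissible perturbations are in bijection with the rational solutions of the generalized classical Yang--Baxter equation on $\kk$. Every resulting hierarchy is bi-Hamiltonian and Liouville integrable, and its first Hamiltonian operator is local exactly when the $r$-matrix is skew-symmetric. Rota--Baxter operators give explicit polynomial hierarchies, including non-abelian analogues of the Kundu--Eckhaus equation.
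\end{abstract}

\noindent\textbf{Key words:} Spectral problems, Classical $r$-matrices, Bi-Hamiltonian structures, Liouville integrability

\section{Introduction}

A matrix spectral problem generates a soliton hierarchy through the zero-curvature equation, and the trace identity \cite{Tu} supplies the Hamiltonians. The basic example is the AKNS problem \cite{AKNS}. Fordy and Kulish \cite{FK} extended it to Hermitian symmetric spaces in the form
\begin{equation}\label{FK}
\phi_x=(\lambda\Lambda+u)\phi,\qquad u=q+p,\quad q\in\mm_+,\quad p\in\mm_-,
\end{equation}
where $\g=\mm_-\oplus\kk\oplus\mm_+$ is the decomposition of a Lie algebra into eigenspaces of $\ad\Lambda$ with eigenvalues $-1,0,1$.

Some nonlinear terms can be added to \eqref{FK} without destroying the locality of the flows. The known example
\begin{equation}\label{LSMY}
\phi_x=\big((\lambda+\beta\la q,p\ra)\Lambda+u\big)\phi
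\end{equation}
goes back to Kundu's gauge transformation \cite{Ku}. Its hierarchy was constructed for $sl(2)$ in \cite{YZ} and for $so(3)$ in \cite{LSMY2}. Li, Shen, Ma and Yu \cite{LSMY} obtained the hierarchies and their bi-Hamiltonian structures for $sl(m+1)$ and $so(m+2)$. Later work treats integrable couplings \cite{SLJM} and the analysis of the coupled Kundu--Eckhaus equation \cite{QW}, again with a scalar shift of $\lambda$.

Other particular deformations are known. Non-abelian gauge transformations were applied to derivative Schr\"odinger systems in \cite{TW}. The $T\bar T$-deformed nonlinear Schr\"odinger equation and its Lax pair were studied in \cite{CCT,EF,CHT}. Solutions of the classical Yang--Baxter equation deform sigma models \cite{KMY}, and the deformed models are related to the original ones by nonlocal maps \cite{BDM}. For spin chains, long-range deformations have been described to first order by twists \cite{SdL}. We know of no earlier result that decides which perturbations of \eqref{FK} are possible.

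In this paper we answer this question for
\begin{equation}\label{SP}
\phi_x=U\phi,\qquad U=\lambda\Lambda+u+P(\lambda;u,u_x,u_{xx},\dots),\qquad P=O(u^2),
\end{equation}
with an arbitrary $\g$-valued $P$. The answer is given by the functions
\begin{equation}\label{r}
r(k,\lambda)=\frac1{\lambda-k}+R(k,\lambda),\qquad R\in\operatorname{End}(\kk)[k,\lambda],
\end{equation}
that satisfy the generalized classical Yang--Baxter equation
\begin{equation}\label{YB}
[r(k,\lambda)\xi,r(l,\lambda)\eta]=r(l,\lambda)[r(k,l)\xi,\eta]+r(k,\lambda)[\xi,r(l,k)\eta],\qquad \xi,\eta\in\kk .
\end{equation}
We call them \emph{rational $r$-matrices}; skew-symmetry is not assumed. Section 2 shows that they classify the problems \eqref{SP} having a Schr\"odinger-type flow, and that each one carries a full bi-Hamiltonian hierarchy. Section 3 gives closed formulas. Both hierarchies of \cite{LSMY} belong to $R=\beta\Lambda\la\Lambda,\cdot\ra$.

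The tools we use are the dressing of Drinfeld and Sokolov \cite{DS}, the symbolic method (see \cite{MN}), resonance obstructions in the manner of Zakharov and Schulman \cite{ZS}, and the correspondence between $r$-matrices and complementary subalgebras (see \cite{Ab}, where it is traced to Cherednik).

\section{Generalized multicomponent AKNS hierarchies associated with rational $r$-matrices}

\subsection{Admissible spectral problems}

Let $\g$ be a complex semisimple Lie algebra with a nondegenerate invariant symmetric form $\la\,,\ra$. Let $\Lambda\in\g$ have a nonzero component in every simple ideal, and let $\iota=\ad\Lambda$ be diagonalizable with eigenvalues $-1,0,1$. Put $\mm=\mm_+\oplus\mm_-$. Then $[\mm_\pm,\mm_\pm]=0$, $[\mm_+,\mm_-]=\kk$, and $\iota^2=1$ on $\mm$.

Let $\A_d$ be the space of differential polynomials in $u$, with constant coefficients, that are homogeneous of degree $d$ in $u$. Set
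\[
\A=\prod_{d\ge0}\A_d,\qquad \PP=\prod_{d\ge0}(\g\otimes\A_d)[\lambda],\qquad \LL=\prod_{d\ge0}(\g\otimes\A_d)((\lambda^{-1})).
\]
Subscripts $d$ and $\ge d$ refer to the degree in $u$. Superscripts $\kk,\mm$ denote projections. We write $F^{[j]}$ for the coefficient of $\lambda^{-j}$ in $F$, and $F_+$ for the polynomial part. In \eqref{SP} we take $P\in\PP_{\ge2}$.

A \emph{flow} is a continuous derivation $X$ of $\A$ that commutes with $\partial=\partial_x$ and has $K=Xu\in\mm\otimes\A_{\ge1}$. Put $D_U=\partial-\ad U$. A \emph{Lax pair} for $U$ consists of a flow $X$ and an element $V\in\PP$ satisfying the zero-curvature equation
\begin{equation}\label{ZC}
XU=D_UV .
\end{equation}
We call $U$ \emph{admissible} if it has a Lax pair with $V_0=\lambda^2\Lambda$.

The gauge transformation by $G$ is
\[
U^G=e^{\ad G}U+\frac{e^{\ad G}-1}{\ad G}\,\partial G,\qquad V^G=e^{\ad G}V+\frac{e^{\ad G}-1}{\ad G}\,XG .
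\]
It multiplies $XU-D_UV$ by $e^{\ad G}$. Two spectral matrices are \emph{equivalent} if they are related by a gauge transformation with $G\in\PP_{\ge2}$ and a substitution $u\mapsto u+\varphi$ with $\varphi\in\mm\otimes\A_{\ge2}$. Equivalences take Lax pairs to Lax pairs and preserve $V_0$.

Let $D_0=\partial-\lambda\iota$ and $d\ge1$. This operator is injective on $\LL_d$ and bijective on $\LL_d^\mm$. Division with remainder gives
\begin{equation}\label{div}
\PP_d^\mm=D_0\PP_d^\mm\oplus(\mm\otimes\A_d),
\end{equation}
and the projection onto the second summand is $\ev(\sum\lambda^jc_j)=\sum(\iota\partial)^jc_j$. An equivalence with $G$ and $\varphi$ of degree $d\ge2$ fixes the lower components of $U$ and adds $D_0G+\varphi$ to $U_d$. Hence:
\begin{equation}\label{move}
\text{we may change $U_d^\mm$ arbitrarily, and $U_d^\kk$ by any total derivative.}
\end{equation}

\begin{lemma}\label{uniq}
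A Lax pair is determined by $V_0$. The flows of Lax pairs with $V_0=\lambda^n\Lambda$, $n\ge0$, commute.
\end{lemma}
\begin{proof}
Suppose $V_0=0$. In the lowest degree $d$ in which $(K,V)$ is nonzero, \eqref{ZC} reads $K_d=D_0V_d$. By \eqref{div} and injectivity, $K_d=V_d=0$. So the pair vanishes. If $(X,V)$ and $(X',V')$ are Lax pairs, so is $([X,X'],\,XV'-X'V-[V,V'])$. In the case at hand its term of degree zero vanishes.
\end{proof}

Next we dress $U$. There are unique $S\in\LL^\mm_{\ge1}$ and $h\in\LL^\kk_{\ge2}$ such that
\begin{equation}\label{dress}
U^{-S}=\lambda\Lambda+h .
\end{equation}
Indeed, in degree $d$ this says $h_d=U_d-D_0S_d+(\text{terms determined in lower degrees})$. In particular,
\[
S_1=D_0^{-1}u,\qquad h_2=P_2^\kk-\tfrac12[S_1,u].
\]
For any flow $X$ and any $V\in\PP$ with $V_0=\lambda^n\Lambda$, write $V^{-S}=\lambda^n\Lambda+\sigma$. Then
\begin{equation}\label{curv}
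e^{-\ad S}(XU-D_UV)=Xh-\partial\sigma+[\lambda\Lambda+h,\sigma].
\end{equation}
For a Lax pair, the $\mm$-part is $D_0\sigma^\mm=[h,\sigma^\mm]$, which forces $\sigma^\mm=0$. Therefore
\begin{equation}\label{cons}
Xh-\partial\sigma+[h,\sigma]=0,\qquad \sigma\in\LL^\kk_{\ge2}.
\end{equation}

Let $\mathcal M=\mm_+\otimes\mm_-$, and let $\mu:\mathcal M\to\kk$ be the Lie bracket. For a quadratic expression $F$, substitute $q=\bq e^{kx}$ and $p=\bp e^{-k'x}$, and write the part bilinear in $\bq,\bp$ as $\hat F(k,k')(\bq\otimes\bp)e^{(k-k')x}$. Define
\[
f(k,\lambda)=\widehat{P_2^\kk}(k,k):\ \mathcal M\to\kk[\lambda].
\]
This polynomial is an invariant of the equivalence class of $U$, since it vanishes for total derivatives. From the formula for $h_2$,
\begin{equation}\label{rho}
\varrho(k,\lambda):=\hat h_2(k,k)=\frac{\mu}{\lambda-k}+f(k,\lambda),
\end{equation}
where the fraction is expanded at $\lambda=\infty$.

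Now let $U$ be admissible. We derive the condition on $f$. By \eqref{move}, we may assume that $P_2$ is $\kk$-valued. Degrees one and two of \eqref{ZC} give
\[
K_1=\iota u_{xx},\quad V_1=\lambda u+\iota u_x,\quad K_2=0,\quad V_2=B-[q,p],\quad \partial B=X^0P_2,
\]
where $X^0$ is the linear flow $X^0u=\iota u_{xx}$. By Lemma \ref{lin} of Appendix A, the parts of $P_2$ that are quadratic in $q$ or in $p$ are total derivatives. We remove them, and then make $P_3$ $\kk$-valued. Degree three of \eqref{ZC} now gives
\begin{equation}\label{K3}
K_3=\ev\big([B-[q,p],u]-[P_2,\lambda u+\iota u_x]\big).
\end{equation}
Let $X^3$ be the flow with $X^3u=K_3$. Degrees two and four of \eqref{cons} are
\begin{equation}\label{four}
X^0h_2=\partial\sigma_2,\qquad X^0h_4+X^3h_2-\partial\sigma_4+[h_2,\sigma_2]=0 .
\end{equation}
In particular, $\hat B=(k+k')\hat P_2$ and $\hat\sigma_2=(k+k')\hat h_2$.

Substitute into the second equation of \eqref{four} the resonant waves
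\[
q=\bq_1e^{k_1x}+\bq_2e^{k_2x},\qquad p=\bp_1e^{-k_1x}+\bp_2e^{-k_2x},\qquad k_1=k\ne k_2=l,
\]
and take the part linear in each of the four vectors. Put $y_a=\bq_a\otimes\bp_a$. On this part $\partial$ acts by $k+l-k-l=0$ and $X^0$ by $k^2+l^2-k^2-l^2=0$. So $h_4$ and $\sigma_4$ drop out.

In $[h_2,\sigma_2]$, the two terms that pair $\bq_1$ with $\bp_2$ have the same factor $k+l$ and cancel. What remains is
\begin{equation}\label{c1}
2(l-k)\,[\varrho(k,\lambda)y_1,\varrho(l,\lambda)y_2].
\end{equation}

In \eqref{K3}, suppose that $\bq_a,\bp_b$ enter $B$ and $P_2$, and that the remaining factor is $\mathbf v=\bq_c$ or $\mathbf v=\bp_c$. The corresponding coefficient is
\[
(k_a+k_b-\lambda-k_c)\,[\hat P_2(k_a,k_b)(\bq_a\otimes\bp_b),\mathbf v].
\]
The map $\ev$ sets $\lambda=k_a-k_b+k_c$ if $\mathbf v=\bq_c$, and $\lambda=k_b-k_a+k_c$ if $\mathbf v=\bp_c$. The scalar factor becomes $2(k_b-k_c)$ or $2(k_a-k_c)$, respectively.

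Consider the part of $K_3$ linear in $\bq_2$, $\bp_2$ and one vector $\mathbf v\in\{\bq_1,\bp_1\}$. Of the terms just listed, only $(a,b,c)=(2,2,1)$ survives. The term $-[[q,p],u]$ contributes $-2[\mu y_2,\mathbf v]$, by the Jacobi identity and $[\mm_\pm,\mm_\pm]=0$. The total coefficient is
\[
2(l-k)[f(l,k)y_2,\mathbf v]-2[\mu y_2,\mathbf v]=2(l-k)[\varrho(l,k)y_2,\mathbf v].
\]
The same holds with the indices $1$ and $2$ interchanged. Denoting the action of $\kk$ on $\mathcal M$ by a dot, we find that $X^3h_2$ contributes
\begin{equation}\label{c2}
2(l-k)\Big\{\varrho(k,\lambda)\big(\varrho(l,k)y_2\cdot y_1\big)-\varrho(l,\lambda)\big(\varrho(k,l)y_1\cdot y_2\big)\Big\}.
\end{equation}

The sum of \eqref{c1} and \eqref{c2} vanishes for all $y_1,y_2\in\mathcal M$. Letting $l\to k$ gives
\[
\varrho(k,\lambda)(\mu y_1\cdot y_2+\mu y_2\cdot y_1)=0 .
\]
Taking $y_2\in\ker\mu$, we see that $\varrho$ annihilates $\kk\cdot\ker\mu$. By Lemma \ref{ker}, this space is $\ker\mu$. Hence
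\begin{equation}\label{fR}
f(k,\lambda)=R(k,\lambda)\mu,\qquad \varrho(k,\lambda)=r(k,\lambda)\mu
\end{equation}
for a unique polynomial $R$. Since $\mu$ is equivariant and onto, the vanishing of the sum of \eqref{c1} and \eqref{c2} is exactly \eqref{YB}. Thus every admissible $U$ determines a rational $r$-matrix.

\subsection{The soliton hierarchies}

Conversely, let $r$ be a rational $r$-matrix, with $R=\sum_jR_j(\lambda)k^j$. Define a projection $\pi:\LL^\kk\to\PP^\kk$ by
\[
\pi F=F_+-\sum_jR_j(\lambda)F^{[j+1]} .
\]
Its kernel is stable under $\partial$ and all flows. By Lemma \ref{sub} it is also a Lie subalgebra.

We choose $P\in\PP^\kk_{\ge2}$ by requiring
\begin{equation}\label{NF}
\pi h=0 .
\end{equation}
Since $h_d$ equals $P_d$ plus terms determined in lower degrees, there is exactly one solution. We call the resulting $U$ the \emph{normal form} of $r$. Applying $\pi$ to \eqref{rho} shows that it satisfies \eqref{fR}.

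Fix $n\ge0$. We construct $X$ and $V$, with $V_0=\lambda^n\Lambda$, degree by degree. Let $F=XU-D_UV$. Up to terms involving only lower components of $K$ and $V$, we have $F_d^\mm=K_d-D_0V_d^\mm$ and $\sigma_d^\kk=V_d^\kk$. So, using \eqref{div}, we can choose $K_d$ and $V_d$ such that
\[
F^\mm=0,\qquad \pi\sigma^\kk=0 .
\]
The $\kk$-part of the right side of \eqref{curv} is $Xh-\partial\sigma^\kk+[h,\sigma^\kk]$, which lies in $\ker\pi$. Hence the lowest component of $F$ lies in $\ker\pi\cap\PP^\kk=0$. Therefore $F=0$. We obtain Lax pairs $(X_n,V^{(n)})$ and a hierarchy
\begin{equation}\label{SH}
u_{t_n}=K^{(n)}:=X_nu=\iota(\iota\partial)^nu+O(u^2),\qquad n\ge0 .
\end{equation}
Its flows commute by Lemma \ref{uniq}.

It remains to compare two admissible matrices $U,U'$ with the same $r$. Suppose that they agree in degrees below $d$, where $d\ge2$. By \eqref{move} we may assume that $\delta=U_d-U_d'$ is $\kk$-valued. The components of degree below $d$ of their Lax pairs satisfy the same equations, and so agree, as in Lemma \ref{uniq}. Subtracting the $\kk$-parts of \eqref{ZC} in degree $d$ gives
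\begin{equation}\label{delta}
X^0\delta=\partial(V_d-V_d')^\kk .
\end{equation}
If $d=2$, we also have $\hat\delta(k,k)=0$. By Lemma \ref{lin}, $\delta$ is a total derivative, and \eqref{move} removes it. The successive transformations have increasing degrees, so their product converges. We have proved the following.

\begin{theorem}\label{T1}
Formulas \eqref{rho} and \eqref{fR} define a bijection between the equivalence classes of admissible spectral problems \eqref{SP} and the rational $r$-matrices on $\kk$. Every admissible problem has, for each $n\ge0$, a unique Lax pair with $V_0=\lambda^n\Lambda$, and the corresponding flows commute.
\end{theorem}

\subsection{Bi-Hamiltonian structures and Liouville integrability}

Let $U$ be admissible. Since $\Lambda$ is central in $\kk$, equation \eqref{cons} gives $X_n\la\Lambda,h\ra=\partial\la\Lambda,\sigma\ra$. Thus the local functionals
\[
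\HH_j=\int\la\Lambda,h^{[j]}\ra\,dx,\qquad j\ge1,
\]
are conserved by all the flows. They are linearly independent, because the quadratic part of $\HH_j$ is $\int\la\partial^{j-1}q,p\ra dx$.

As in \cite{LSMY}, the Hamiltonian operators will contain $\partial^{-1}$. We therefore pass to the extension $\tilde\A$ of Appendix B, in which $\partial$ is invertible in positive degree. There \eqref{div} becomes $\tilde\PP_d=D_0\tilde\PP_d\oplus(\mm\otimes\tilde\A_d)$. Hence there are unique $G\in\tilde\PP_{\ge2}$ and $\tilde u=u+O(u^2)$ such that
\begin{equation}\label{triv}
U^G=\tilde U:=\lambda\Lambda+\tilde u .
\end{equation}

The series $W=e^{\ad S}\Lambda$ solves the stationary zero-curvature equation $D_UW=0$. It is the only solution with $W_0=\Lambda$, since $D_0$ is injective. So $\tilde W=e^{\ad G}W$ is the usual series $\Lambda+O(\lambda^{-1})$ of the unperturbed problem with potential $\tilde u$. Its coefficients satisfy
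\[
\iota\tilde W^{[n+1]}=\partial\tilde W^{[n]}-[\tilde u,\tilde W^{[n]}].
\]
Lemma \ref{uniq} remains valid over $\tilde\A$. It shows that $(V^{(n)})^G=(\lambda^n\tilde W)_+$, and therefore
\begin{equation}\label{tflow}
X_n\tilde u=\iota\,\tilde W^{[n+1],\mm}=M^0\tilde W^{[n],\mm},\qquad M^0=\partial-\ad\tilde u\,\partial^{-1}\ad\tilde u,
\end{equation}
where the second equality requires $n\ge1$.

We need a variational form of the trace identity. For any flow $Y$ and any gauge transformation $G$,
\begin{equation}\label{var}
YU^G=e^{\ad G}(YU+D_U\vartheta),\qquad \vartheta=\frac{1-e^{-\ad G}}{\ad G}\,YG .
\end{equation}
Consequently,
\[
\la e^{\ad G}W,YU^G\ra=\la W,YU\ra+\partial\la W,\vartheta\ra .
\]
For the transformation \eqref{dress}, the left side is $Y\la\Lambda,h\ra$. Moreover, $\la W,\vartheta\ra$ is a sum of products of elements of positive degree, because $\la\Lambda,YS\ra=0$. For the transformation \eqref{triv}, the left side is $\la\tilde W,Y\tilde u\ra$. Here $\la\Lambda,\vartheta\ra$ contains no negative powers of $\lambda$, and $\la W-\Lambda,\vartheta\ra$ is a sum of products. Derivatives of products have zero integral, so comparing the coefficients of $\lambda^{-j}$ gives
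\begin{equation}\label{grad}
Y\HH_j=\int\la\tilde W^{[j]},Y\tilde u\ra dx,\qquad\text{that is,}\qquad \frac{\delta\HH_j}{\delta\tilde u}=\tilde W^{[j],\mm}.
\end{equation}

The operators $\iota$ and $M^0$ form a Hamiltonian pair. This is known, and a short proof is included as Lemma \ref{jac}. Let $\Gamma=1+O(u)$ be the Fr\'echet derivative of $\tilde u$ with respect to $u$. In the variable $u$ the pair becomes
\begin{equation}\label{JM}
J=\Gamma^{-1}\iota\,(\Gamma^{-1})^*,\qquad M=\Gamma^{-1}M^0(\Gamma^{-1})^* .
\end{equation}
Equations \eqref{tflow} and \eqref{grad} now yield the next theorem. The involutivity in it is a restatement of $X_n\HH_j=0$.

\begin{theorem}\label{T2}
For every admissible spectral problem, $J$ and $M$ form a Hamiltonian pair, and
\[
u_{t_n}=K^{(n)}=J\frac{\delta\HH_{n+1}}{\delta u}=M\frac{\delta\HH_n}{\delta u},\qquad n\ge1 .
\]
The operator $\Phi=MJ^{-1}$ satisfies $K^{(n+1)}=\Phi K^{(n)}$, and $\{\HH_i,\HH_j\}_J=\{\HH_i,\HH_j\}_M=0$ for all $i,j\ge1$. Thus the hierarchy is Liouville integrable in the sense used in \cite{LSMY}: it has infinitely many independent commuting flows and conserved functionals.
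\end{theorem}

We call an operator \emph{local} if each of its homogeneous components is a differential operator with coefficients in $\A$. Since $J=\iota+O(u)$, the operator $J$ is local if and only if $J^{-1}=\Gamma^*\iota\Gamma$ is. This property is invariant under equivalence, so we may take $U$ in normal form.

Adjoin independent test variables $v=Yu$ and $v'=Y'u$ of degree one. Following an idea of Krichever and Phong \cite{KP}, consider
\[
\Omega_U=\res\int\la YU,D_U^{-1}Y'U\ra dx,
\]
where $\res$ is the coefficient of $\lambda^{-1}$. By \eqref{var},
\[
\Omega_{U^G}-\Omega_U=\res\int\big(\la YU,\vartheta'\ra-\la\vartheta,Y'U\ra+\la D_U\vartheta,\vartheta'\ra\big)dx .
\]
This difference is zero for \eqref{triv}, where the integrand is polynomial in $\lambda$. It is local for \eqref{dress}. Also $(D_{\tilde U}^{-1}v)^\mm=-\lambda^{-1}\iota v+O(\lambda^{-2})$, so $\Omega_{\tilde U}=-\int\la v,J^{-1}v'\ra dx$. Together these give
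\begin{equation}\label{omega}
\int\la v,J^{-1}v'\ra dx=-\res\int\la Yh,(\partial-\ad h)^{-1}Y'h\ra dx+\text{local terms}.
\end{equation}
Summing the residues at $\lambda=k$ and $\lambda=l$, we find
\begin{equation}\label{iso}
\res\la r(k,\lambda)\xi,r(l,\lambda)\eta\ra=\big\la\xi,\big(R(l,k)+R(k,l)^*\big)\eta\big\ra .
\end{equation}

If \eqref{iso} vanishes identically, then $\ker\pi$ is isotropic for the residue pairing. Both $Yh$ and $(\partial-\ad h)^{-1}Y'h$ lie in $\ker\pi$, so \eqref{omega} is local.

Conversely, evaluate the part of \eqref{omega} that is quadratic in $u$ on
\[
v=\bq_1e^{kx},\qquad v'=\bq_2e^{lx},\qquad u=\bp_1e^{-k'x}+\bp_2e^{-l'x},\qquad k+l=k'+l' .
\]
The only term that can have a pole along $l=l'$ is
\[
-(l-l')^{-1}\res\la\hat h_2(k,k')y_1,\hat h_2(l,l')y_2\ra .
\]
At $l=l'$ its numerator is, up to sign, the expression \eqref{iso} with $\xi=\mu y_1$ and $\eta=\mu y_2$. A local form has a polynomial symbol, so locality forces \eqref{iso} to vanish.

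\begin{theorem}\label{T3}
The Hamiltonian operator $J$ is local if and only if $r$ is skew-symmetric, that is, $R(k,l)^*=-R(l,k)$.
\end{theorem}

\begin{remark}
The choice $R=0$ gives the hierarchies of \cite{FK}. For every polynomial $\beta(k,\lambda)$, the operator $R=\beta(k,\lambda)\Lambda\la\Lambda,\cdot\ra$ solves \eqref{YB}, because all terms containing $R$ vanish. For $\g=sl(2)$ these are all the solutions. Solutions on $[\kk,\kk]$, such as the skew-symmetric ones of Stolin \cite{St}, extend to $\kk$ by taking $R=0$ on the centre.
\end{remark}

\begin{remark}
Taylor expansion at $u=0$ shows that \eqref{YB} is also necessary for Lax pairs of the form considered here whose entries are polynomial in $\lambda$ and smooth in finitely many derivatives of $u$.
\end{remark}

\section{Hierarchies in closed form associated with Rota--Baxter operators}

\subsection{The soliton hierarchies}

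Suppose first that $R=\sum R_jk^j$ does not depend on $\lambda$. We look for the normal form as $U=\lambda\Lambda+u+A$ with $A\in\kk\otimes\A_{\ge2}$, and put
\[
\nabla=\partial-\ad A,\qquad w=[q,p].
\]
Equation \eqref{dress} can now be solved in powers of $\lambda^{-1}$. The coefficients of $S$, $h-A$ and $W-\Lambda$ are Lie polynomials in the $\nabla^iq$ and $\nabla^ip$. The first ones are
\begin{align*}
S&=-\lambda^{-1}\iota u-\lambda^{-2}\nabla u+\cdots,\qquad h=A+\lambda^{-1}w+\tfrac12\lambda^{-2}[\nabla u,u]+\cdots,\\
W^{[1]}&=u,\qquad W^{[2]}=\iota\nabla u-w,\qquad W^{[3]}=\nabla^2u-\iota[w,u]-[\nabla u,u].
\end{align*}
Condition \eqref{NF} becomes
\begin{equation}\label{Aeq}
A=\sum_jR_jh^{[j+1]},
\end{equation}
which has a unique solution, found degree by degree.

Write $V^{(n)}=(\lambda^nW)_++\Delta_n$. Then $D_U\Delta_n=X_nU-\iota W^{[n+1]}$ does not depend on $\lambda$. By \eqref{div} and induction on the degree, $\Delta_n$ is $\kk$-valued and independent of $\lambda$. Hence
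\begin{equation}\label{SH2}
u_{t_n}=\iota W^{[n+1]}+[\Delta_n,u],\qquad A_{t_n}=\nabla\Delta_n .
\end{equation}
The dressed time part is $\sigma=\Delta_n+\sigma'$, where
\[
\sigma'=-e^{-\ad S}\big(\lambda^nW-(\lambda^nW)_+\big)-\frac{1-e^{-\ad S}}{\ad S}(X_n-\ad\Delta_n)S=O(\lambda^{-1}).
\]
By \eqref{SH2}, the derivation $X_n-\ad\Delta_n$ commutes with $\nabla$ and sends $u$ to $\iota W^{[n+1]}$. So the coefficients of $\sigma'$ are again Lie polynomials in the $\nabla^iq,\nabla^ip$. Since $\sigma'$ is $\kk$-valued, $\sigma'^{[1]}=-W^{[n+1],\kk}$. The condition $\pi\sigma=0$ gives
\[
\Delta_n=\sum_jR_j\sigma'^{[j+1]}.
\]

Thus all the flows are differential polynomials in $u$ and $A$. For $R=R_0+kR_1$, equation \eqref{Aeq} is the linear algebraic system $A=R_0w+\frac12R_1[\nabla u,u]$. In that case $A$ is a rational function of $u$ and $u_x$, and the whole hierarchy is rational.

For constant $R$, equation \eqref{YB} reduces to the Rota--Baxter identity of weight zero,
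\begin{equation}\label{RB}
[R\xi,R\eta]=R\big([R\xi,\eta]+[\xi,R\eta]\big),
\end{equation}
and \eqref{Aeq} gives $A=Rw$.

Conversely, let $A(u)=O(u^2)$ be an admissible $\kk$-valued perturbation that contains neither $\lambda$ nor derivatives. Its $R$ is constant, so it satisfies \eqref{RB}. By \eqref{delta} and Lemma \ref{lin}, the lowest component of $A-Rw$ is a total derivative. It contains no derivatives, so it vanishes. We arrive at the following classification, in which no equivalence is needed.

\begin{theorem}\label{T4}
Let $A(u)=O(u^2)$ be $\kk$-valued and free of $\lambda$ and of derivatives. The problem $\phi_x=(\lambda\Lambda+u+A(u))\phi$ is admissible if and only if $A=R[q,p]$ for a solution $R$ of \eqref{RB}. Its hierarchy is then polynomial:
\[
V^{(n)}=(\lambda^nW)_+-RW^{[n+1],\kk},\qquad u_{t_n}=\iota W^{[n+1]}-[RW^{[n+1],\kk},u].
\]
\end{theorem}

The $t_2$-system of this hierarchy is
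\begin{equation}\label{t2}
u_{t_2}=\iota\nabla^2u+\big[R[\nabla u,u]-w,\,u\big].
\end{equation}

Here is a non-abelian example. If $H,E\in\kk$ satisfy $[H,E]=E$, then the Jordanian operator
\[
R=\beta\big(H\la E,\cdot\ra-E\la H,\cdot\ra\big)
\]
is a skew-symmetric solution of \eqref{RB}. Take $\g=sl(3)$ with the trace form and $\Lambda=\frac13\operatorname{diag}(-2,1,1)$. Then $q$ is a column and $p$ is a row, each with two components. Identify $\kk$ with $gl(2)$ through its action on $q$, so that $\la\xi,w\ra=p\xi q$. With $H=E_{11}$ and $E=E_{12}$,
\[
A=\beta p_1\begin{pmatrix}q_2&-q_1\\0&0\end{pmatrix}.
\]
Writing $\rho=p_1q_1+p_2q_2$, the system \eqref{t2} becomes
\begin{equation}\label{jord}
\left\{\begin{aligned}
q_{1,t}&=q_{1,xx}-2\rho q_1-2\beta p_1(q_2q_{1,x}-q_1q_{2,x}),\\
q_{2,t}&=q_{2,xx}-2\rho q_2,\\
p_{1,t}&=-p_{1,xx}+2\rho p_1-2\beta p_1(p_1q_2)_x,\\
p_{2,t}&=-p_{2,xx}+2\rho p_2+2\beta p_1(p_1q_1)_x .
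\end{aligned}\right.
\end{equation}
For $\beta\ne0$ the image of $R$ is not abelian. By Theorem \ref{T1}, this spectral problem is not equivalent to any problem obtained by a scalar nonlinear shift of $\lambda$.

\subsection{Bi-Hamiltonian structures and Liouville integrability}

Let $R$ be constant. Theorem \ref{T2} applies, and we compute its operators explicitly. The transformation \eqref{triv} is $\tilde u=\operatorname{Ad}(g^{-1})u$, where $g=e^{-G}$ solves $g_x=Ag$.

Put $a=\ad u$. A variation $v$ of $u$ changes $w$ by $-a\iota v$, and $\nabla(\delta g\,g^{-1})=\delta A$. Therefore
\[
\Gamma=\operatorname{Ad}(g^{-1})\,(1-a\nabla^{-1}Ra\iota).
\]
On $\kk$ we have $a\iota a=-\ad w$. Identity \eqref{RB} with $\xi=w$ gives $\nabla R=R(\nabla-\ad w\,R)$, and hence
\begin{equation}\label{id}
R\nabla^{-1}=\nabla^{-1}R-\nabla^{-1}R\,\ad w\,R\nabla^{-1}=(1-R\nabla^{-1}\ad w)\nabla^{-1}R .
\end{equation}
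The first equality in \eqref{id} shows that the inverse of $1-a\nabla^{-1}Ra\iota$ is
\[
N=1+aR\nabla^{-1}a\iota .
\]
Since $\operatorname{Ad}(g)\,\partial\operatorname{Ad}(g^{-1})=\nabla$, formulas \eqref{JM} become
\[
J=N\iota N^*,\qquad M=N(\nabla-a\nabla^{-1}a)N^*,\qquad \Phi=N(\nabla-a\nabla^{-1}a)\iota N^{-1}.
\]
Expanding $J$ and using the last expression in \eqref{id}, we obtain
\[
J=\iota+a\,(1-R\nabla^{-1}\ad w)\nabla^{-1}(R+R^*)\,a .
\]
For skew-symmetric $R$ this is the constant operator $\iota$, in agreement with Theorem \ref{T3}. For instance, \eqref{jord} is the canonical system $q_t=-\delta\HH/\delta p$, $p_t=\delta\HH/\delta q$ with
\[
\HH=\int\big(p_xq_x+\rho^2+\beta p_1^2(q_2q_{1,x}-q_1q_{2,x})\big)dx .
\]

\begin{remark}
The operator $R=\beta\Lambda\la\Lambda,\cdot\ra$ gives \eqref{LSMY}. For $\g=sl(m+1)$ with $\Lambda=\frac1{m+1}\operatorname{diag}(-m,I_m)$, and for $\g=so(m+2)$ with $\Lambda=i(E_{1,m+2}-E_{m+2,1})$, we recover the two hierarchies of \cite{LSMY}, after rescaling $\lambda$, $\beta$ and the times. The case $m=1$ gives those of \cite{YZ,LSMY2}. This $R$ is symmetric, which explains why the first Hamiltonian operators found there are nonlocal.
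\end{remark}

\begin{remark}
For every $C\in\kk$, the operator $R=\Lambda\la C,\cdot\ra$ solves \eqref{RB}. By Theorem \ref{T4}, the admissible derivative-free shifts of $\lambda$ of order $O(u^2)$ are exactly $\lambda\mapsto\lambda+\la C,[q,p]\ra$. For $sl(m+1)$ they are $\lambda\mapsto\lambda+pCq$, with an arbitrary $m\times m$ matrix $C$.
\end{remark}

\section{Conclusions}

A nonlinear perturbation of the multicomponent AKNS spectral problem with one Schr\"odinger-type flow has a whole bi-Hamiltonian hierarchy. Its equivalence class is determined by its quadratic part, and the only condition on the class is the generalized classical Yang--Baxter equation on $\kk$.

The classification holds for formal series in the potential. We obtained polynomial hierarchies for constant $R$ and rational ones for $R=R_0+kR_1$. We have not determined which of the other classes have representatives of finite differential order. Perturbations with constant or linear terms are not covered.

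\appendix
\section*{Appendix A. Algebraic facts used in Section 2}

The \emph{symbol} of $F\in\A_d$ is obtained by substituting $u=\sum_{i=1}^du_ie^{k_ix}$ and taking the part linear in each $u_i$. It is a polynomial in $k_1,\dots,k_d$ with values in $d$-linear forms, invariant under simultaneous permutations. It determines $F$, and every such polynomial is a symbol. The derivation $\partial$ multiplies it by $k_1+\dots+k_d$.

\begin{lemma}\label{lin}
Let $F\in\A_d$, $d\ge2$, and let $X^0F$ be a total derivative. If $d\ge3$, then $F$ is a total derivative. If $d=2$, the parts of $F$ quadratic in $q$ or in $p$ are total derivatives, and $F$ is one if and only if $\hat F(k,k)=0$.
\end{lemma}
\begin{proof}
Take each $u_i$ in $\mm_+$ or $\mm_-$. Then $X^0$ multiplies the symbol by $\sum\pm k_i^2$, with the corresponding signs. This form is divisible by $\sum k_i$ only if $d=2$ and the signs differ. In every other case $\sum k_i$ must divide the symbol of $F$. In the remaining case, divisibility means $\hat F(k,k)=0$.
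\end{proof}

\begin{lemma}\label{ker}
We have $\kk\cdot\ker\mu=\ker\mu$.
\end{lemma}
\begin{proof}
The $\kk$-module $\mathcal M$ is completely reducible, so it suffices to show that $\mu$ is injective on the invariants. For each simple ideal $\g^i$, the module $\mm_+^i$ is irreducible, since any highest weight vector in it is a highest root vector. Its dual is $\mm_-^i$. The components of $\Lambda$ distinguish the modules with different $i$. By Schur's lemma, the invariants are spanned by the tensors $c_i=\sum_se_s\otimes e^s$ formed from dual bases of $\mm_\pm^i$. Now $\mu c_i\in\g^i$ and $\la\Lambda,\mu c_i\ra=\dim\mm_+^i\ne0$. So the $\mu c_i$ are linearly independent.
\end{proof}

\begin{lemma}\label{sub}
If $r$ solves \eqref{YB}, then $\ker\pi$ is a Lie subalgebra.
\end{lemma}
\begin{proof}
The kernel is topologically spanned, over the coefficient algebra, by the elements $\lambda^{-j-1}\xi+R_j(\lambda)\xi$. These are the coefficients of $k^j$ in $r(k,\lambda)\xi$. For $k\ne l$, the right side of \eqref{YB} is annihilated by $\pi$. So the polynomial $\pi[r(k,\lambda)\xi,r(l,\lambda)\eta]$ in $k,l$ is zero. Its coefficients are the images under $\pi$ of the brackets of the spanning elements.
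\end{proof}

\section*{Appendix B. Nonlocal calculus used in Sections 2 and 3}

Define $\tilde\A_d$ by allowing symbols whose denominators are products of partial sums $\sum_{i\in I}k_i$, $\emptyset\ne I\subset\{1,\dots,d\}$. Products, flows and substitutions are given by the same formulas as for polynomial symbols. They only multiply symbols in disjoint variables, or replace a variable by a sum of variables, so they preserve this class. The operator $\partial$ is invertible for $d\ge1$. The space $\tilde\PP$ is built from $\tilde\A$ in the same way as $\PP$ from $\A$.

Call $F\in\tilde\A_d$, $d\ge2$, \emph{regular} if its symbol has no pole along $k_1+\dots+k_d=0$. Define $\int F\,dx$ as the restriction of the symbol to this hyperplane. For $F\in\A_d$ this is its usual class modulo total derivatives.

A product of two or more elements of positive degree is regular, and $\int\partial F\,dx=0$ for regular $F$. Hence integration by parts is valid for both $\partial$ and $\partial^{-1}$. Flows and substitutions preserve regularity and act on functionals. Eliminating $k_d$ on the hyperplane gives the variational derivative, with values in $\mm\otimes\tilde\A$.

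The usual formal variational calculus therefore applies. In particular, an invertible substitution carries Hamiltonian pairs to Hamiltonian pairs. A skew-adjoint operator $H$ is Hamiltonian if the cyclic sum of $\int\la\xi,H'[H\zeta]\eta\ra dx$ vanishes, where $H'[v]$ is the derivative of $H$ along $v$.

\begin{lemma}\label{jac}
For every constant $\epsilon$, the operator $H=\partial-\epsilon\iota-\ad u\,\partial^{-1}\ad u$ on $\mm$ is Hamiltonian.
\end{lemma}
\begin{proof}
It is skew-adjoint. For $\mm$-valued $\xi$, put $\bar\xi=\xi+\partial^{-1}[u,\xi]$, and let $D=\partial-\ad(\epsilon\Lambda+u)$. Then $H\xi=D\bar\xi$. For $\mm$-valued $v$, integration by parts gives
\[
\int\la\xi,H'[v]\eta\ra dx=\int\la v,[\bar\xi,\bar\eta]\ra dx .
\]
Taking $v=D\bar\zeta$ and summing cyclically, we get $\int\partial\la\bar\zeta,[\bar\xi,\bar\eta]\ra dx=0$.
\end{proof}

The pencil of Lemma \ref{jac} is the Dirac reduction of the affine Lie--Poisson pencil; see \cite{DKV} for this reduction in the case of a regular element.

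\end{document}
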